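\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\operatorname{M}}
\newcommand{\q}{\operatorname{q}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Microscopic gap displacement in dimer systems]{A short proof of the electrostatic law\\ for microscopic gap displacement in dimer systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

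\begin{abstract}
Ciucu proved that if one of several distant gaps in a dimer system on the hexagonal lattice is moved by a fixed vector, the relative change in their correlation is given asymptotically by the electric field of the other gaps. We give a short proof of this theorem, starting from Kenyon's determinant formula for neutral systems. In a suitable basis, the matrix whose determinant is the correlation converges to the direct sum of a Cauchy--Vandermonde matrix and its conjugate, and the displacement perturbs it by $O(1/R)$. The electric field then appears as a trace. The argument treats all displacements at once, and it applies to a larger class of gaps.
\end{abstract}

\maketitle

\section{Introduction}

Remove finitely many holes from the triangular lattice, at mutual distances of order $R$, and tile the rest of the plane by lozenges. The correlation of the holes measures how many ways there are to do this. One can ask two things about it as $R\to\infty$:

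\medskip
(1) What is its leading term?

\smallskip
(2) By what fraction does it change when one hole moves a fixed number of lattice steps?

\medskip
For holes made of collinear triangles of side two, Ciucu answered question (1) in \cite{ec}: the holes interact like electric charges in the plane. Results of the same kind on other lattices are due to Dub\'edat \cite{Dub} and Ciucu \cite{spg}. The leading term does not settle question (2), because the effect to be measured has relative size $1/R$, as does the error term in \cite{ec}.

Question (2) was answered by Ciucu in \cite{md}; his result is Theorem \ref{main} below. His proof, the only one we know of, uses the main determinant evaluation of \cite{ec}, obtained there over five sections and an appendix by factor exhaustion and hypergeometric summation. It also uses the extension of that evaluation to arbitrary residues modulo 3 from \cite{ef}, and asymptotic formulas for iterated divided differences of two kinds of matrix entries. Displacements $(\al,\be)$ with $3\nmid\al-\be$ require a further argument.

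In this paper we prove the theorem without these results. We encode the rows and columns of the determinant by functions of a variable $t$, whose behavior at the two points $e^{\pm2\pi\ii/3}$ governs the asymptotics. The main step is to choose each function so that it vanishes to a higher order at one point than at the other. This has two effects. The limiting matrix splits into two conjugate blocks, whose determinants are classical. Moreover, a displacement, which multiplies the functions by a monomial, acts to leading order by a diagonal unitary matrix. It follows that residues modulo 3 play no role, and that one leading-order estimate handles both the matrix and its perturbation.

The correlation of gaps goes back to Fisher and Stephenson \cite{FS}, and the one fact about dimers that we quote is due to Kenyon \cite{KeLocal}. From \cite{ec,ef,md} we borrow the induction on the total charge, the use of Laplace's method, the differencing along a multihole (the functions $g_k$ in Lemma \ref{basis}), and the idea of recognizing the answer as the logarithmic derivative of a determinant. Reducing dimer asymptotics to a Cauchy determinant and its conjugate is a familiar device in the study of height fluctuations; see Kenyon \cite{KeGFF}. The Cauchy--Vandermonde determinant is well known in rational interpolation (see e.g.\ \cite{CM}), and we include its evaluation for completeness.

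\section{Definitions and statement of the result}

We follow the conventions of \cite{md}. Draw the triangular lattice with one family of lines vertical, and call its unit triangles {\it monomers}. A monomer is assigned the coordinates $(x,y)\in\Z^2$ of the midpoint of its vertical side, with respect to the unit vectors $(\frac{\sqrt3}{2},-\frac12)$ and $(\frac{\sqrt3}{2},\frac12)$. Lengths and inner products are Euclidean, so $|(x,y)|^2=x^2+xy+y^2$. The {\it charge} $\q(O)$ of a hole $O$ is the excess of right-pointing over left-pointing monomers in it.

Let $\triangleright_u$ and $\triangleleft_u$ be the right- and left-pointing triangles of side two whose central monomer has coordinates $u$. Their charges are $2$ and $-2$. Let $q\in\Q$, and let $a_1<\dots<a_s$ be integers with all $qa_m\in\Z$. A {\it linear multihole of slope $q$} is a non-overlapping union
\[
\triangleright_{(a_1,qa_1)}\cup\dots\cup\triangleright_{(a_s,qa_s)}
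\qquad\text{or}\qquad
\triangleleft_{(a_1,qa_1)}\cup\dots\cup\triangleleft_{(a_s,qa_s)}.
\]
We write $3\mid1-q$ if 3 divides the numerator of $1-q$ in lowest terms. In that case each $(1-q)a_m$ is a multiple of 3. The translate of $O$ that puts a chosen reference monomer at $(x,y)$ is denoted $O(x,y)$.

The {\it correlation} $\hat\omega(Q)$ of a non-overlapping collection $Q$ of triangles of side two, of total charge $c$, is defined as follows.

\smallskip
$(i)$. If $c=0$, then $\hat\omega(Q)=\lim_{N\to\infty}\M(T_N\setminus Q)/\M(T_N)$, where $T_N$ is the $N\times N$ lattice torus and $\M$ counts lozenge tilings.

$(ii)$. If $c>0$, then $\hat\omega(Q)=\lim_{R\to\infty}R^c\,\hat\omega(Q,\triangleleft_{(R,0)})$.

$(iii)$. If $c<0$, then $\hat\omega(Q)$ is the correlation of the mirror image of $Q$ in a vertical lattice line.

\smallskip
Set
\[
T_{\al,\be}(O_1,\dots,O_n)=\frac{\hat\omega(O_1+(\al,\be),O_2,\dots,O_n)}{\hat\omega(O_1,O_2,\dots,O_n)}-1,
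\qquad
\mathbf E(u;v)=\frac{v-u}{|v-u|^2},
\]
and let $\proj_u v=u\cdot v/|u|$.

\begin{theo}[{Ciucu \cite[Theorem 2.1]{md}}]\label{main}
Let $O_1,\dots,O_n$ be linear multiholes, each of either orientation, whose slopes $q_i$ satisfy $3\mid1-q_i$. Let $O_i^{(R)}=O_i(x_i^{(R)},y_i^{(R)})$, where $x_i^{(R)}/R\to x_i$, $y_i^{(R)}/R\to y_i$, and the points $(x_i,y_i)$ are distinct. Then for each fixed non-zero $(\al,\be)\in\Z^2$, as $R\to\infty$,
\begin{equation}\label{emain}
\frac{T_{\al,\be}(O_1^{(R)},\dots,O_n^{(R)})}{\q(O_1)\sqrt{\al^2+\al\be+\be^2}}
=\frac1R\,\proj_{(\al,\be)}\frac12\sum_{j=2}^n\q(O_j)\,\mathbf E(x_j,y_j;x_1,y_1)+o\left(\frac1R\right).
\end{equation}
\end{theo}

\begin{rem}
The proof also gives the error term $O(1/R^2)$ of \cite[Remark 2]{md}, and it extends to multiholes that are not linear. See Remark \ref{rate} and Theorem \ref{general}.
\end{rem}

\section{Reducing to a determinant}

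Call the two monomers along the vertical side of a triangle of side two its {\it base monomers}. Those of $\triangleright_u$ point right and have coordinates $u-(1,0)$ and $u-(0,1)$. Those of $\triangleleft_u$ point left and have coordinates $u+(1,0)$ and $u+(0,1)$. Removing them forces the lozenge that makes up the rest of the triangle.

The {\it coupling function} $P$ on $\Z^2$ satisfies, and is determined by,
\begin{align}
P(x,y)&=\frac1{2\pi\ii}\int_{\z_+}^{\z_-}t^{-y-1}(-1-t)^{-x-1}\,dt\qquad(x\le-1),\label{eP}\\
P(x,y)&=P(-x-y-1,x).\label{esym}
\end{align}
Here $\z_\pm=\exp(\pm2\pi\ii/3)$, and the path is the arc of the unit circle through $-1$. We use the following form of Kenyon's formula; it is the case $m=n$ of \cite[Proposition 3.2]{ec}.

\begin{theo}[Kenyon \cite{KeLocal}]\label{kenyon}
If $Q$ has total charge zero, then $\hat\omega(Q)=|\det[P(r-\ell)]|$, where $r$ and $\ell$ run over the coordinates of the right- and left-pointing base monomers of $Q$, respectively.
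\end{theo}

To keep track of row and column operations we use Laurent polynomials in two variables $w$ and $t$. Put
\[
e_{(x,y)}=w^{-x}t^{-y},\qquad\qquad P_v\Big(\sum_uc_ue_u\Big)=\sum_uc_uP(v+u).
\]
Values, derivatives and orders of vanishing of a Laurent polynomial always refer to the function of $t$ obtained by setting $w=-1-t$. Since $w=\z_\mp$ when $t=\z_\pm$, we have for $u=(x,y)$
\begin{equation}\label{elog}
e_u(\z_\pm)=\z_\pm^{\,x-y},\qquad\qquad\frac{e_u'(\z_\pm)}{e_u(\z_\pm)}=z_\pm(u):=x\z_\pm-y\z_\mp.
\end{equation}
Note that $z_-=\overline{z_+}$ and $|z_+(u)|^2=x^2+xy+y^2$. Thus $z_+$ is a linear isometry of the plane onto $\C$. We will also use the linear forms
\[
\lambda_\pm=t-\z_\pm w,\qquad\text{which satisfy}\qquad\lambda_\pm(\z_\mp)=0,\quad|\lambda_\pm(\z_\pm)|=\sqrt3.
\]

All the analysis we need is in the next lemma, which is proved in Section 6 directly from \eqref{eP} and \eqref{esym}.

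\begin{lem}\label{asym}
Let $v_R\in\Z^2$ with $v_R/R\to v$, and write $z_\pm=z_\pm(v)$. Let $h$ be a fixed Laurent polynomial that vanishes to order at least $k\ge0$ at both $\z_+$ and $\z_-$. Then for each $d\ge0$
\begin{equation}\label{ea}
R^{k-d}\,(e_{v_R}h)^{(d)}(\z_\pm)=e_{v_R}(\z_\pm)\,h^{(k)}(\z_\pm)\binom dkz_\pm^{d-k}+o(1),
\end{equation}
the main term being zero if $d<k$. If $v\ne0$, then also
\begin{equation}\label{eb}
2\pi\ii\,R^{k+1}P_{v_R}(h)=\frac{e_{v_R}(\z_+)\,h^{(k)}(\z_+)}{(-z_+)^{k+1}}-\frac{e_{v_R}(\z_-)\,h^{(k)}(\z_-)}{(-z_-)^{k+1}}+o(1).
\end{equation}
\end{lem}

Its first use is to extend Theorem \ref{kenyon} to charged collections. The result is a variant of \cite[Proposition 3.2]{ec} in which the additional columns are simply derivatives.

\begin{prop}\label{charged}
If $Q$ has total charge $2\nu\ge0$, then
\begin{equation}\label{edet}
\hat\omega(Q)=\Big(\frac{\sqrt3}{4\pi^2}\Big)^{\nu}\,\Big|\det\Big[\;P(r-\ell)\quad e_r^{(d)}(\z_+)\quad e_r^{(d)}(\z_-)\;\Big]\Big|.
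\end{equation}
The matrix has a row for each right-pointing base monomer $r$, a column for each left-pointing base monomer $\ell$, and two columns for each $d=0,\dots,\nu-1$.
\end{prop}

\begin{proof}
The case $\nu=0$ is Theorem \ref{kenyon}. For $\nu\ge1$, apply the induction hypothesis to $Q\cup\triangleleft_{(R,0)}$. Its matrix has the derivative columns with $d\le\nu-2$, and the added triangle contributes the columns $P_{v_R}(we_r)$ and $P_{v_R}(te_r)$, where $v_R=(-R,0)$. Replacing these two by $P_{v_R}(\lambda_\pm e_r)$ multiplies the modulus of the determinant by $\sqrt3$.

Let $H_r(t)$ be the polynomial of degree less than $2\nu-2$ whose derivatives of orders $0,\dots,\nu-2$ agree with those of $e_r$ at $\z_+$ and $\z_-$ (so $H_r=0$ if $\nu=1$). Any linear functional of $H_r$, viewed as a column indexed by $r$, is a linear combination of the derivative columns. We may therefore replace our two columns by $P_{v_R}(\lambda_\pm(e_r-H_r))$. By \eqref{eb} with $k=\nu-1$,
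\[
R^\nu P_{v_R}\big(\lambda_\pm(e_r-H_r)\big)=c_\pm(R)\,(e_r-H_r)^{(\nu-1)}(\z_\pm)+o(1),
\]
where $c_\pm(R)$ is independent of $r$ and has modulus $\sqrt3/(2\pi)$. In the limiting determinant $H_r$ can be dropped again, for the same reason. Hence $R^{2\nu}\hat\omega(Q,\triangleleft_{(R,0)})$ converges to the right hand side of \eqref{edet}.
\end{proof}

We now choose the bases. For a right-pointing multihole $O$, let $V(O)$ be the complex span of the monomials $e_r$ of its base monomers. For a left-pointing one, let $V(O)$ be the span of the $e_{-\ell}$.

\begin{lem}\label{basis}
Let $O$ be a linear multihole with $s$ triangles and slope $q$, where $3\mid1-q$. Then $V(O)$ has a basis $f_k^\sigma$, $0\le k<s$, $\sigma=\pm$, such that $f_k^\sigma$ vanishes to order at least $k$ at both $\z_+$ and $\z_-$, and its $k$th Taylor coefficient is $1$ at $\z_\sigma$ and $0$ at $\z_{-\sigma}$.
\end{lem}

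\begin{proof}
The monomials $w\,e_{(b_m,qb_m)}$ and $t\,e_{(b_m,qb_m)}$, $1\le m\le s$, form a basis of $V(O)$, where $b_m=a_m$ if $O$ points right and $b_m=-a_m$ if it points left. As $3\mid(1-q)b_m$, we have $e_{(b_m,qb_m)}(\z_\pm)=1$. So near $\z_\pm$
\[
e_{(b_m,qb_m)}=\exp(b_m\phi_\pm),\qquad\phi_\pm=-\log(w/\z_\mp)-q\log(t/\z_\pm).
\]
The zero of $\phi_\pm$ at $\z_\pm$ is simple, because $\phi_\pm'(\z_\pm)=z_\pm(1,q)\ne0$. The Vandermonde matrix of the $b_m$ is invertible, so there are $c_{km}$ with $\sum_mc_{km}b_m^d=\delta_{kd}$ for $0\le k,d<s$. Expanding the exponentials shows that $g_k=\sum_mc_{km}e_{(b_m,qb_m)}$ vanishes to order exactly $k$ at both points. Take for $f_k^\sigma$ the appropriate multiple of $\lambda_\sigma g_k$.
\end{proof}

\section{A product formula for the limiting determinant}

Partition $\{1,\dots,n\}$ into sets $I$ and $J$, and put $\ep_i=1$ on $I$ and $\ep_i=-1$ on $J$. Let $s_1,\dots,s_n$ be positive integers with $\nu=\sum_i\ep_is_i\ge0$, let $p_1,\dots,p_n\in\C$ be distinct, and write $\partial_i=\partial/\partial p_i$.

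Let $A$ be the following square matrix. Its rows are indexed by the pairs $(i,k)$ with $i\in I$, $0\le k<s_i$. Its columns are indexed by the pairs $(j,l)$ with $j\in J$, $0\le l<s_j$, and by the integers $0\le d<\nu$. Its entries are
\begin{equation}\label{eA}
A_{(i,k),(j,l)}=\frac{(k+l)!}{(p_j-p_i)^{k+l+1}}=\partial_i^k(-\partial_j)^l\frac1{p_j-p_i},
\qquad
A_{(i,k),d}=\partial_i^k\,p_i^d.
\end{equation}

\begin{prop}[Cauchy--Vandermonde]\label{cauchy}
There is a constant $C\ne0$, independent of the $p_i$, such that
\[
\det A=C\prod_{1\le i<j\le n}(p_i-p_j)^{\ep_i\ep_js_is_j}.
\]
\end{prop}

\begin{proof}
Suppose first that all $s_i=1$. Then $\det A\cdot\prod_{i\in I,\,j\in J}(p_j-p_i)$ is a polynomial, alternating in $(p_i)_{i\in I}$ and in $(p_j)_{j\in J}$, and homogeneous of degree $|I||J|-|J|+\binom\nu2=\binom{|I|}2+\binom{|J|}2$. It is thus a constant times the two Vandermonde products. The constant is non-zero, since the functions $1/(p_j-p)$ and $p^d$ of $p$ are linearly independent.

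In general, replace each $p_i$ by a group of $s_i$ variables $p_{i,k}$, $0\le k<s_i$. By the first case, the determinant in these variables equals $\Delta G$, where $\Delta$ is the product of the differences within the groups and $G$ collects the other factors. Apply $\prod_{i,k}(\partial/\partial p_{i,k})^k$ and then set $p_{i,k}=p_i$. The determinant becomes $\pm\det A$. The order of the operator equals the number of linear factors of $\Delta$, all of which vanish at this point. So in Leibniz's rule only the term with every derivative on $\Delta$ survives, and $\Delta G$ becomes $\pm G\prod_{i,k}k!$. This is the stated product.
\end{proof}

\section{Proof of Theorem \ref{main}}

The reflection $(x,y)\mapsto(-y,-x)$ in a vertical lattice line reverses all charges and replaces each slope $q$ by $1/q$. It preserves both the hypotheses and the conclusion, so we may assume that the total charge is $2\nu\ge0$. Let $I$ and $J$ index the right- and left-pointing holes, and let $O_i$ have $s_i$ triangles, so that $\q(O_i)=2\ep_is_i$. Write $O_i^{(R)}=O_i+u_i$, where $u_i$ depends on $R$ and $u_i/R\to(x_i,y_i)$. Put $p_i=z_+(x_i,y_i)$ and $\delta=(\al,\be)$.

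\medskip
{\it The matrix before the displacement.} Consider the matrix \eqref{edet} of $O_1^{(R)},\dots,O_n^{(R)}$. In terms of the base monomers $r$ of $O_i$ and $\ell$ of $O_j$, its entries are $P_{u_i-u_j}(e_re_{-\ell})$ and $(e_{u_i}e_r)^{(d)}(\z_\pm)$. In each $V(O_i)$, pass from the monomials to the basis $f_{ik}^\sigma$ of Lemma \ref{basis}. After rescaling the rows and columns we obtain the matrix $M_R$ whose entries in row $(i,k,\sigma)$ and columns $(j,l,\tau)$ and $(d,\tau)$, where $\sigma,\tau=\pm$, are respectively
\begin{equation}\label{eM}
\tau\,2\pi\ii\,R^{k+l+1}\,\frac{e_{u_j}(\z_\tau)}{e_{u_i}(\z_\sigma)}\,P_{u_i-u_j}\big(f_{ik}^\sigma f_{jl}^\tau\big)
\qquad\text{and}\qquad
R^{k-d}\,\frac{(e_{u_i}f_{ik}^\sigma)^{(d)}(\z_\tau)}{e_{u_i}(\z_\sigma)}.
\end{equation}
The product $f_{ik}^\sigma f_{jl}^\tau$ vanishes to order at least $k+l$ at both points. Its derivative of order $k+l$ at $\z_\pm$ is $(k+l)!$ if $\sigma=\tau=\pm$, and $0$ otherwise. List the rows and columns of sign $+$ first. Then \eqref{eb} and \eqref{ea} give
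\begin{equation}\label{elim}
M_R\longrightarrow\begin{bmatrix}A&0\\0&\overline A\end{bmatrix}.
\end{equation}
The limit is invertible by Proposition \ref{cauchy}. In particular, the correlation is non-zero for large $R$.

\medskip
{\it The displacement.} Translating $O_1$ by $\delta$ multiplies each monomial of $V(O_1)$ by $e_{\ep_1\delta}$. Let $M_R'$ be given by \eqref{eM}, with the same $u_i$, but with each $f_{1k}^\sigma$ replaced by $\mu_\sigma f_{1k}^\sigma$, where
\[
\mu_\sigma=e_{\ep_1\delta}\big/e_{\ep_1\delta}(\z_\sigma).
\]
This matrix arises from the matrix \eqref{edet} of the displaced holes by the operations that produced $M_R$, followed by the division of some rows or columns by numbers of modulus one. Hence
\begin{equation}\label{eratio}
1+T_{\al,\be}(O_1^{(R)},\dots,O_n^{(R)})=\left|\frac{\det M_R'}{\det M_R}\right|.
\end{equation}

Let $N_R=R(M_R'-M_R)$. It vanishes outside the rows (if $1\in I$) or columns (if $1\in J$) indexed by the triples $(1,k,\sigma)$. There it is given by \eqref{eM}, with one more power of $R$ and with $f_{1k}^\sigma$ replaced by
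\[
F=(\mu_\sigma-1)\,f_{1k}^\sigma.
\]
The function $F$ vanishes to order at least $k+1$ at {\it both} points: at $\z_\sigma$ because $\mu_\sigma(\z_\sigma)=1$, and at $\z_{-\sigma}$ because $f_{1k}^\sigma$ already does. By Lemma \ref{asym}, $N_R$ is bounded.

Now consider an entry of $N_R$ whose row and column have the same sign $\sigma$. Only $\z_\sigma$ contributes to its limit. Indeed, in an entry of the first kind in \eqref{eM} the basis function multiplying $F$ has an extra zero at $\z_{-\sigma}$, and an entry of the second kind does not involve $\z_{-\sigma}$. By \eqref{elog}, the $(k+1)$st Taylor coefficient of $F$ at $\z_\sigma$ is $\ep_1z_\sigma(\delta)$. So the limit is $\ep_1z_\sigma(\delta)$ times the corresponding entry of \eqref{elim}, with the index $k$ of $(1,k,\sigma)$ raised by one. By \eqref{eA}, raising this index in $A$ amounts to applying $\ep_1\partial_1$. Since $p_1$ occurs nowhere else in $A$, we conclude that
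\begin{equation}\label{eN}
N_R=\begin{bmatrix}B+o(1)&O(1)\\O(1)&\overline B+o(1)\end{bmatrix},\qquad B=z_+(\delta)\,\partial_1A.
\end{equation}

\medskip
{\it The trace.} By \eqref{elim} and \eqref{eN},
\[
\frac{\det M_R'}{\det M_R}
=1+\frac{\tr(M_R^{-1}N_R)}R+O\Big(\frac1{R^2}\Big)
=1+\frac{2\re\tr(A^{-1}B)}R+o\Big(\frac1R\Big).
\]
Jacobi's formula $\tr(A^{-1}\partial_1A)=\partial_1\det A/\det A$ and Proposition \ref{cauchy} give
\[
2\re\tr(A^{-1}B)=\frac12\sum_{j=2}^n\q(O_1)\q(O_j)\,\re\frac{z_+(\delta)}{p_1-p_j}.
\]
Finally, $z_+$ is an isometry, so $\re\big(z_+(\delta)/(p_1-p_j)\big)=\delta\cdot\mathbf E(x_j,y_j;x_1,y_1)$. Substituting in \eqref{eratio} and dividing $T_{\al,\be}$ by $\q(O_1)|\delta|$, we obtain \eqref{emain}.\hfill$\square$

\section{The asymptotics of the entries}

\begin{proof}[Proof of Lemma \ref{asym}]
Write $v_R=(x_R,y_R)$ and $v=(x,y)$. We have
\[
e_{v_R}(\z_\pm+\xi/R)=e_{v_R}(\z_\pm)\,(1-\z_\pm\xi/R)^{-x_R}(1+\z_\mp\xi/R)^{-y_R},
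\]
and therefore, locally uniformly in $\xi\in\C$,
\begin{equation}\label{elocal}
R^k\,\frac{(e_{v_R}h)(\z_\pm+\xi/R)}{e_{v_R}(\z_\pm)}\longrightarrow h^{(k)}(\z_\pm)\,\frac{\xi^k}{k!}\exp(z_\pm\xi).
\end{equation}
Differentiating $d$ times at $\xi=0$ gives \eqref{ea}.

We get \eqref{eb} by integrating instead. Suppose first that $x<0$. For large $R$, \eqref{eP} gives
\[
2\pi\ii\,P_{v_R}(h)=K_+-K_-,\qquad K_\pm=\int_{\z_\pm}^{-1}e_{v_R}h\,\frac{dt}{tw}.
\]
In $K_\pm$ put $t=\z_\pm\exp(\pm\ii\theta/R)$, $0\le\theta<\pi R/3$. Then
\[
|w|=2\cos\Big(\frac\pi3+\frac\theta{2R}\Big)\le\exp\Big(-\frac\theta{2R}\Big),
\qquad
\Big|\frac h{tw}\Big|\le C\Big(\frac\theta R\Big)^k|w|^{-L},
\]
with $C$ and $L$ independent of $R$. As $|e_{v_R}|=|w|^{|x_R|}$, it follows that for large $R$
\begin{equation}\label{edom}
R^k\,|e_{v_R}h/(tw)|\le C\theta^k\exp(-|x|\theta/4).
\end{equation}
For fixed $\theta$ we have $tw\to1$ and $R(t-\z_\pm)\to\pm\ii\z_\pm\theta$, while $R\,dt/d\theta$ has modulus one and tends to $\pm\ii\z_\pm$. By \eqref{elocal} and dominated convergence,
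\[
\frac{R^{k+1}K_\pm}{e_{v_R}(\z_\pm)}\longrightarrow h^{(k)}(\z_\pm)\int\frac{\xi^k}{k!}\exp(z_\pm\xi)\,d\xi=\frac{h^{(k)}(\z_\pm)}{(-z_\pm)^{k+1}}.
\]
The integral is along the ray $\xi=\pm\ii\z_\pm\theta$, $\theta\ge0$, on which $\re(z_\pm\xi)=\frac{\sqrt3}2x\theta$. This proves \eqref{eb} when $x<0$.

The other directions follow by rotation. Let $\rho(x,y)=(-x-y,x)$, and for $h=\sum c_ue_u$ put $\tilde h=w\sum c_ue_{\rho u}$. By \eqref{esym}, $P_{v_R}(h)=P_{\rho v_R}(\tilde h)$. As functions of $t$, we have $e_{\rho u}(t)=e_u(1/w)$ and $\tilde h(t)=w\,h(1/w)$. The map $t\mapsto1/w$ fixes $\z_\pm$ and has derivative $\z_\mp$ there. Hence $\tilde h$ also vanishes to order at least $k$ at both points, and
\[
e_{\rho v_R}(\z_\pm)=e_{v_R}(\z_\pm),\qquad
\tilde h^{(k)}(\z_\pm)=\z_\mp^{k+1}h^{(k)}(\z_\pm),\qquad
z_\pm(\rho v)=\z_\mp z_\pm(v).
\]
So neither side of \eqref{eb} changes when $(v_R,h)$ is replaced by $(\rho v_R,\tilde h)$. The first coordinates of $v$, $\rho v$, $\rho^2v$ are $x$, $-x-y$, $y$, and one of these is negative because $v\ne0$.
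\end{proof}

\begin{rem}\label{rate}
If $v_R=Rv+O(1)$, the errors in Lemma \ref{asym} are $O(1/R)$. For \eqref{ea}, this holds because \eqref{elocal} then converges at that rate. For \eqref{eb}, Taylor's formula shows that for $\theta\le\sqrt R$ the normalized integrand differs from its limit by $O\big(R^{-1}(1+\theta)^{k+2}\exp(-|x|\theta/4)\big)$, and the range $\theta>\sqrt R$ is negligible by \eqref{edom}. Consequently, if $(x_i^{(R)},y_i^{(R)})=R(x_i,y_i)+O(1)$ for all $i$, every $o(1)$ in Section 5 is $O(1/R)$, and the error in \eqref{emain} is $O(1/R^2)$.
\end{rem}

\section{Multiholes of arbitrary shape}

The shapes of the holes entered the proof only through the conclusion of Lemma \ref{basis}. That conclusion holds whenever the hole, taken by itself, has non-zero correlation.

\begin{theo}\label{general}
Formula \eqref{emain} remains true if each $O_i$ is any non-overlapping union of like-oriented triangles of side two with $\hat\omega(O_i)\ne0$.
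\end{theo}

\begin{proof}
Let $O$ be such a union of $s$ triangles, and consider the map $V(O)\to\C^{2s}$ that records the derivatives of orders $0,\dots,s-1$ at $\z_+$ and $\z_-$. If $O$ points right, Proposition \ref{charged} says that $\hat\omega(O)$ is a constant times the modulus of the determinant of this map, so the map is bijective. If $O$ points left, $V(O)$ is obtained from the space of its mirror image by exchanging $w$ and $t$. This exchanges $\z_+$ and $\z_-$, so the map is again bijective. In either case the Taylor coefficients required in Lemma \ref{basis} can be prescribed, and the argument of Section 5 applies.
\end{proof}

\end{document}
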